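\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Question}[thm]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bK}{\overline{K}}

\begin{document}

\title[Quadric surface bundles, Quartics and Quintics]{Unirationality of quadric surface bundles and of singular Quartics and Quintics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic zero. We prove that a quadric surface bundle over $\PP^m_k$ with discriminant of degree at most ten is unirational over $k$ if and only if one of its smooth fibers has a $k$-rational point. The total space is not required to be smooth or general. For $m=1$ this covers all the bundles of positive anticanonical volume, and is a three-dimensional counterpart of the theorem of J.~Koll\'ar and M.~Mella on conic bundles. We deduce the unirationality of quartics of dimension $n\geq 3$ with a double plane and a suitable rational point, which answers the case of planes in a question of A.~Massarenti. We also treat divisors of bidegree $(3,2)$ in every dimension $\geq 3$, and quintics singular along a linear subspace in every dimension $\geq 4$.
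\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A variety $X$ over a field $k$ is unirational if its function field embeds over $k$ in a purely transcendental extension of $k$. When $k$ is infinite this forces $X(k)$ to be Zariski dense. One would like to know for which varieties a single rational point is enough to ensure unirationality.

This is the case for smooth quadrics and, by a theorem of J.~Koll\'ar, for smooth cubics of dimension at least two \cite{Kol02}. For hypersurfaces of higher degree the classical constructions start from a linear subspace \cite{Pr49}, \cite{HMP98}, \cite{Che25}. If a hypersurface of degree $d$ has multiplicity $d-2$ along the subspace, projecting from it turns the problem into one about quadric bundles.

J.~Koll\'ar and M.~Mella proved that a smooth conic bundle $S\rightarrow\PP^1$ with $K_S^2>0$, that is with at most seven singular fibers, is unirational as soon as it has a point \cite[Corollary 8]{KM17}. A.~Massarenti studied the analogous problem for quadric bundles of positive anticanonical volume \cite{Mas22a}. His main results over $\PP^1$ concern general bundles whose discriminant has odd degree $\delta$; for even $\delta$ he obtains unirationality over a quadratic extension. For a smooth quadric surface bundle $\cQ\rightarrow\PP^1$ the degree $\delta$ is always even and $(-K_{\cQ})^3=4(12-\delta)$, so the volume is positive exactly when $\delta\leq 10$.

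Our main result, proved as Theorem \ref{main}, covers this range. We call a bundle odd if its quadratic form takes values in a line bundle of odd degree.

\begin{thm}\label{A}
Let $\cQ\rightarrow\PP^m$ be a quadric surface bundle with discriminant of degree $\delta$. Assume that either $\delta\leq 10$, or $\delta=12$ and $\cQ$ is odd. The following are equivalent:
\begin{itemize}
\item[(i)] $\cQ$ is unirational;
\item[(ii)] $\cQ(k)$ is Zariski dense in $\cQ$;
\item[(iii)] some smooth fiber of $\cQ\rightarrow\PP^m$ has a point.
\end{itemize}
\end{thm}

In \cite[Theorem 1.1]{Mas22b} Massarenti showed that a quartic $X_4\subset\PP^{n+1}$ which is double along an $h$-plane, has a point off it and is otherwise general, is unirational when $n\geq 4$ and $h\geq 3$. For threefolds with a double plane he proved the density of the rational points over number fields \cite[Theorem 1.2]{Mas22b}, and asked whether they are unirational \cite[Question 1.3 (ii)]{Mas22b}. The answer is positive, and generality can be replaced by an explicit condition.

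\begin{thm}\label{B}
Let $X_4\subset\PP^{n+1}$, with $n\geq 3$, be an integral quartic which is singular along a plane $\Lambda$. If some $3$-plane containing $\Lambda$ cuts out on $X_4$, residually to $2\Lambda$, a smooth quadric surface with a point, then $X_4$ is unirational.

In particular, for $2\leq h\leq n-1$, a quartic which is double along an $h$-plane, has a point off it and is otherwise general, is unirational.
\end{thm}

For quintics the relevant varieties are the divisors of bidegree $(3,2)$. In Theorems \ref{div} and \ref{quint} we obtain the following:

\begin{thm}\label{C}
A divisor of bidegree $(3,2)$ in $\PP^a\times\PP^b$, with $a,b\geq 1$ and $a+b\geq 4$, which has a point and is otherwise general, is unirational.

Let $X_5\subset\PP^{n+1}$, with $n\geq 4$, be a quintic having multiplicity $\mu\in\{2,3\}$ along an $h$-plane $\Lambda$, with $1\leq h\leq n-1$. Assume that the exceptional divisor of the blow-up of $X_5$ along $\Lambda$ has a point, and that $X_5$ is otherwise general. Then $X_5(k)$ is Zariski dense in $X_5$. If $(\mu,h)\neq(2,1)$ then $X_5$ is unirational.
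\end{thm}

We do not settle the other cases of \cite[Question 1.3]{Mas22b}, namely smooth quartic threefolds, and quartic threefolds and surfaces with a double line. The latter surfaces are conic bundles with eight singular fibers, for which we refer to \cite{CGM25}. The first case left out by Theorem \ref{A} is the following.

\begin{Question}
Is an even quadric surface bundle over $\PP^1$ with $\delta=12$ unirational when one of its smooth fibers has a point?
\end{Question}

\begin{Remark}
Over a local field a smooth quadric bundle over $\PP^1$ with a point is unirational for every $\delta$ \cite[Corollary 1.8]{Kol99}. Smooth complex quadric surface bundles over $\PP^2$ with $\delta\leq 12$, and general pointed divisors of bidegree $(3,2)$ in $\PP^1\times\PP^b$ with $b\geq 4$, are unirational by \cite{Mas22a}. The results of \cite[Section 4]{Mas22b} on quintics hold over $C_r$ fields, with bounds growing exponentially in $r$, and in codimension two also over number fields and real closed fields. They do not include quintic fourfolds with a double or a triple plane, even over $\mathbb{C}$.
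\end{Remark}

\begin{Remark}
The proof of Theorem \ref{A} has two steps. First, we move a rational surface contained in a fiber by means of the osculating planes of a family of elliptic quartic curves. These curves are the fibers of a map due to J.~C.~Ottem \cite{Ott15}, and they are used in \cite{Mas22b} to prove the density statement recalled above. The idea of producing multisections with the group law of an auxiliary genus one fibration comes from \cite{HT00} and \cite{KM17}.

Second, we must show that the new surface is not again contained in a fiber, however special the bundle is. Using M.~Kneser's neighboring lattices \cite{Kne57} we build a rational variety parametrizing birational models of the given bundle. Over the algebraic closure one of these models is diagonal, and there the claim follows from a short computation. The computation writes a quartic polynomial as a square plus a linear term, a classical device exploited for instance by J.-F.~Mestre \cite{Mes91}.
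\end{Remark}

\subsection*{Conventions and organization of the paper}
All fields have characteristic zero. Points, subspaces and unirationality are understood over the base field. The words ``otherwise general'' refer to a dense open subset of the linear system of the hypersurfaces with the prescribed multiplicity and the prescribed point.

Section \ref{sec1} constructs the families of birational models. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec2}, and Theorem \ref{C} in Section \ref{sec3}.

\section{Quadric surface bundles and lattices}\label{sec1}

\begin{Definition}
Let $\cE$ be a vector bundle of rank four on $\PP^m$, with $m\geq 1$, and $q:\cE\rightarrow\cO(N)$ a generically non degenerate quadratic form. The associated quadric surface bundle $\cQ\rightarrow\PP^m$ is the component of $\{q=0\}$, in the bundle of lines of $\cE$, which dominates $\PP^m$. By a smooth fiber we mean a fiber over a point where $q$ is non degenerate. The discriminant $\det q$ has degree
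$$\delta=4N-2c_1(\cE).$$
We say that $\cQ$ is odd or even according to the parity of $N$.
\end{Definition}

We will use Enriques's criterion in the following form; see \cite[Section 2]{Mas22b}.

\begin{Proposition}\label{Enr}
Let $X\rightarrow\PP^m$ be a dominant morphism from an integral variety, whose generic fiber is a smooth quadric of positive dimension or a smooth cubic hypersurface of dimension at least two. If there are a unirational variety $Z$ and a rational map $Z\dashrightarrow X$ whose image dominates $\PP^m$, then $X$ is unirational.
\end{Proposition}
\begin{proof}
We may take $Z$ rational. The generic fiber acquires a point over $k(Z)$. Hence it is unirational over $k(Z)$, by projection or by \cite{Kol02}.
\end{proof}

We now work on the projective line over a field $K$. Set $A=K[s]$ and $t=1/s$, and let $R=K[t]_{(t)}$ be the local ring at $\infty$. Let $W$ be a four-dimensional $K(s)$-vector space with a non degenerate symmetric bilinear form $b$, and write $q(x)=b(x,x)$ and $b_N=t^Nb$. We say that $q$ \emph{has a rational multisection} if $K(s)$ embeds over $K$ in a field $K(u_1,\dots,u_l)$ of rational functions over which $q$ is isotropic. This property is not affected by scaling $q$.

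\begin{Definition}
A \emph{model} of $q$ of level $N$ is a pair $(M,L)$, where $M\subset W$ is an $A$-lattice with $b(M,M)\subset A$, and $L\subset W$ is an $R$-lattice which is self-dual for $b_N$. The model is \emph{pointed} if the form induced by $b_N$ on $L/tL$ is isotropic over $K$. It is \emph{reduced} if, denoting by $M^\vee$ the dual lattice,
$$M^\vee/M\cong A/(d_1)\oplus A/(d)$$
with $d_1$ squarefree and $d$ dividing $d_1$.
\end{Definition}

Gluing $M$ and $L$ gives a vector bundle $\cE$ on $\PP^1$ with $H^0(\cE)=M\cap L$, and a form $\cE\rightarrow\cO(N)$ which is non degenerate at $\infty$. All such forms arise in this way, and $\delta$ is the degree of the polynomial $\det M$. Replacing $L$ with $t^{\pm1}L$ changes $N$ by two.

\begin{Lemma}\label{red}
If a pointed model is not reduced, then a multiple of $q$ has a pointed model with smaller $\delta$.
\end{Lemma}
\begin{proof}
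Let $f\in A$ be monic and irreducible. If the class of some $x\in M^\vee$ in $M^\vee/M$ has annihilator $(f^2)$, then $q(fx)=b(f^2x,x)\in A$. So we can replace $M$ with $M+Afx$, which divides the determinant by $f^2$.

If this happens for no $f$, then for some $f$ the $f$-primary part of $M^\vee/M$ is $(A/(f))^c$ with $c\geq 3$. The form $b/f$ is integral on $M\cap fM^\vee$, with determinant $f^{4-2c}\det M$. The lattice $L$ is self-dual for it at level $N-\deg f$, and the form on $L/tL$ is unchanged.
\end{proof}

Next we vary $L$, keeping $M$ fixed. An isotropic line $\ell\subset L/tL$ is spanned by the class of some $x\in L$ with $b_N(x,x)\in t^2R$. Set
$$L_\ell=\{y\in L \mid b_N(x,y)\in tR\},\qquad L^\ell=L_\ell+Rt^{-1}x.$$
The lattice $L^\ell$ is self-dual and depends only on $\ell$. It is called a \emph{neighbor} of $L$. In turn $L$ is the neighbor of $L^\ell$ along the image of $tL$ in $L^\ell/tL^\ell$. In particular $(M,L^\ell)$ is a pointed model.

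Fix a pointed model $(M,L)$, and let $\cN_j$ be the variety of chains $L=L_0,L_1,\dots,L_j$ in which each lattice is a neighbor of the previous one. Then $\cN_1$ is a smooth quadric surface with a point. For $j\geq 1$ the map $\cN_{j+1}\rightarrow\cN_j$ is a smooth family of quadric surfaces, with the section $L_{j+1}=L_{j-1}$. Hence \emph{all the $\cN_j$ are rational over $K$}. The models $(M,L_j)$ form a family of vector bundles on $\PP^1$ parametrized by $\cN_j$.

\begin{Lemma}\label{bal}
For some $K$-point of some $\cN_j$ the bundle of $(M,L_j)$ is $\bigoplus_i\cO(m_i)$, with $|m_i-m_{i'}|\leq 1$ for all $i,i'$.
\end{Lemma}
\begin{proof}
Let $\cE=\bigoplus_i\cO(m_i)$ be the bundle of a pointed model, let $m_+$ and $m_-$ be the largest and the smallest $m_i$, and suppose that $m_+\geq m_-+2$. Let $\cF$ be the sum of the summands of degree greater than $m_-$. The $K$-points of the quadric at $\infty$ are dense. So there is an isotropic line $\ell$ which is not contained in $\cF_\infty$, and is not orthogonal to the fiber of some summand of degree $m_+$.

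By the second condition the bundle $\cE_1$ of $(M,L_\ell)$ is obtained by lowering one degree from $m_+$ to $m_+-1$, and its summands of degree greater than $m_-$ form $\cF\cap\cE_1$. By the first condition $x$ has non zero image in the fiber at $\infty$ of $\cE_1/(\cF\cap\cE_1)=\cE/\cF$. Hence adding $t^{-1}x$ raises one degree from $m_-$ to $m_-+1$. So passing to $L^\ell$ decreases $\sum m_i^2$, and we conclude by induction.
\end{proof}

\begin{Lemma}\label{class}
If $K$ is algebraically closed and $(M,L)$ is reduced, then $M$ is isometric to
$$\langle 1\rangle\perp\begin{pmatrix}0&d\\ d&0\end{pmatrix}\perp\langle d_1/d\rangle .$$
\end{Lemma}
\begin{proof}
By Tsen's theorem $q$ is isotropic, so the quadric $\{q=0\}$ satisfies weak approximation over $K(s)$. At each root of $d_1$ the reduction of $M$ has rank at least two. Hence it has an isotropic vector outside its radical, and this vector lifts to the completion by Hensel's lemma. Therefore there is an isotropic $u_0\in M$ with $b(u_0,M)=A$. Take $v_0\in M$ with $b(u_0,v_0)=1$. Then $w=v_0+\frac12(1-q(v_0))u_0$ has $q(w)=1$, and $M=Aw\perp M_1$ with $M_1^\vee/M_1\cong M^\vee/M$.

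By Tsen's theorem again, $M_1$ contains a primitive isotropic vector $u$. Set $M_2=M_1\cap dM_1^\vee$. At a root of $d$ the reduction of $M_1$ has rank one, so $u$ reduces into the radical. Thus $u\in M_2$.

We check locally that $b(u,M_2)=dA$. At a root of $d$ we have $M_2=dM_1^\vee$, and the equality holds because $u$ is primitive. At any other point $M_2=M_1$. If $b(u,M_1)$ vanished there, then $\det M_1$, computed in a basis containing the isotropic vector $u$, would vanish twice. This is impossible since $\det M_1$ is a constant multiple of $d_1d$.

Take $v\in M_2$ with $b(u,v)=d$. Since $q(v)\in dA$, subtracting a multiple of $u$ we may assume that $q(v)=0$. The products of $u$ and $v$ with $M_1$ lie in $dA$, so $Au+Av$ is an orthogonal summand of $M_1$. Comparing determinants we see that its complement is $\langle d_1/d\rangle$.
\end{proof}

The next result allows us to test open conditions on a model of our choice.

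\begin{Proposition}\label{all}
Let $(M,L)$ be a reduced pointed model of level $N$. Let $(M',L')$ be a model of level $N$ of a four-dimensional form over $\bK(s)$, with $M'^\vee/M'\cong(M^\vee/M)\otimes_K\bK$. Then $(M',L')$ is isometric to the model given by some $\bK$-point of some $\cN_j$.
\end{Proposition}
\begin{proof}
We may assume that $K=\bK$, and then by Lemma \ref{class} that $M'=M$. So $L$ and $L'$ are self-dual lattices in the same space. Suppose that $L\neq L'$, and let $i\geq 1$ be minimal with $t^iL'\subset L$. Take $y\in L'$ such that $x=t^iy\notin tL$. Then $b_N(x,x)\in t^2R$, so $x$ defines a neighbor $L^\ell$. We have $L\cap L'\subset L_\ell$, and $t^{-1}x$ lies in $L^\ell\cap L'$ but not in $L$. Hence $L'/(L^\ell\cap L')$ has smaller length than $L'/(L\cap L')$, and after finitely many steps we reach $L'$.
\end{proof}

\section{Osculating planes and Quartics}\label{sec2}

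We start with the cases that follow from the theorem of Koll\'ar and Mella.

\begin{Proposition}\label{small}
Suppose that $q$ has a pointed model with either $\delta\leq 8$, or $\delta=10$ and $N$ odd. Then $q$ has a rational multisection.
\end{Proposition}
\begin{proof}
Take $\cE=\bigoplus_i\cO(m_i)$ as in Lemma \ref{bal}. The integers $\delta_i=N-2m_i$ have the parity of $N$, differ by at most two, and add up to $\delta$. Consider a map $\cE\rightarrow\cO(m_i)$ whose kernel at $\infty$ is a non degenerate hyperplane $\Pi$ containing an isotropic vector. Its kernel has rank three and degree at least $\deg\cE-m_i$, so the restriction of $q$ to it has discriminant of degree at most $\delta-\delta_i$. We claim that there is such a map with $\delta-\delta_i\leq 7$.

If $\delta\leq 8$ take $\delta_i$ minimal, so that every hyperplane $\Pi$ occurs. If $\delta_i\geq 1$ we are done. Otherwise the three remaining integers are at most two, and $\delta-\delta_i\leq 6$.

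If $\delta=10$ and $N$ is odd the integers are $3,3,3,1$, and we take $\delta_i=3$. The hyperplanes which occur are those containing the fiber $\langle u\rangle$ of the summand of largest degree. Choose an isotropic vector $p$ not orthogonal to $u$, and a non isotropic vector $w$ orthogonal to both. Then $\Pi=\langle u,p,w\rangle$ is as required.

The resulting conic over $K(s)$ extends to a smooth conic bundle with at most seven singular fibers and with a point over $\infty$. This surface is unirational by \cite[Corollary 8]{KM17}.
\end{proof}

For the remaining cases we need a diagonal model with independent coefficients. We denote by $P_i$ the space of polynomials in $s$ of degree at most $i$, which we also regard as binary forms of degree $i$.

\begin{Lemma}\label{fact}
Let $D$ be an effective divisor of degree twelve on $\PP^1_{\bK}$ with multiplicities at most two. Then $D$ is the divisor of $a_0a_1a_2a_3$, for a basis $a_0,\dots,a_3$ of $P_3$ consisting of binary cubics without multiple roots.
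\end{Lemma}
\begin{proof}
Let $\nu$ be the number of double points of $D$.

Assume that $\nu\geq 4$. Let $g,g'$ be quadratic forms vanishing on two disjoint pairs of double points. The equation of $D$ can be written as $g^2g'^2l_0l_1l_2l_3$, with linear forms $l_i$ such that $l_0,l_1$ are independent and so are $l_2,l_3$. The cubics $gl_0,gl_1,g'l_2,g'l_3$ span $gP_1+g'P_1=P_3$.

Assume that $\nu\in\{2,3\}$, and put two of the double points at $0$ and $\infty$. Take $a_0=s(s-x_0)$ and $a_1=s(s-x_1)$, where $x_0,x_1$ are two simple points of $D$. These span $\langle s,s^2\rangle$. Distribute the other points between two monic cubics $a_2,a_3$, giving the third double point, if there is one, to both. It is enough to have $a_2(0)\neq a_3(0)$. Let $z$ be a simple point of $D$ assigned to $a_2$. At least two simple points are assigned to $a_3$, so one of them satisfies $z'\neq -z$. Exchanging $z$ and $z'$ multiplies $a_2(0)/a_3(0)$ by $(z'/z)^2\neq 1$. Hence one of the two distributions works.

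Finally assume that $\nu\leq 1$, and put the double point, if there is one, at $\infty$, all the simple points being finite. Set $r=12-2\nu$. Distribute variables $x_1,\dots,x_r$ as the roots of four monic polynomials of degrees $3-\nu,3-\nu,3,3$, and let $\Phi(x_1,\dots,x_r)\neq 0$ be the determinant of their coefficients. Then $\Phi$ belongs to the space $S$ of the polynomials which have degree at most one in each variable, are homogeneous of degree $r-6$, and are invariant under simultaneous translation of the variables. This is the space of the highest weight vectors of a fixed weight in the $\mathfrak{sl}_2$-module $(\bK^2)^{\otimes r}$. By Schur--Weyl duality \cite[Lecture 6]{FH91} it is an irreducible representation of the symmetric group, so it is spanned by the permutations of $\Phi$. Now $S$ contains $\prod_{i=1}^{r-6}(x_{2i-1}-x_{2i})$, which does not vanish when the $x_i$ are distinct. Hence $\Phi$ does not vanish on some ordering of the simple points of $D$.
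\end{proof}

Let $V$ be a four-dimensional vector space and $q:V\rightarrow P_3$ a quadratic map. Take $e\in\PP(V)$ such that $\pi=q(e)$ is a non zero element of $P_2$. Since $\pi P_1$ has codimension two in $P_3$, the scheme
$$C_e=\{y\in\PP(V)\mid q(y)\in\pi P_1\}$$
is cut out by two quadrics, and it contains $e$.

\begin{Definition}\label{sigma}
We say that $(V,q,e)$ is \emph{admissible} if $q$ has no non trivial zero over the algebraic closure and $C_e$ is a smooth curve. In this case $C_e$ is an elliptic quartic, and we denote by $\tau(e)$ the point such that $3e+\tau(e)$ is a plane section of $C_e$. Writing $q(\tau(e))=\pi l$ with $l\in P_1$, we denote by $\sigma(e)\in\PP^1$ the root of $l$.
\end{Definition}

In a family of such triples admissibility is an open condition, and $\tau$ and $\sigma$ are morphisms on the admissible locus.

\begin{Lemma}\label{diag}
Let $a_0,\dots,a_3$ be a basis of $P_3$ over $\bK$. Assume that no three of the $a_i$ have a common zero on $\PP^1$, and that $a_2,a_3$ do not vanish at $\infty$. Let $q(y)=\sum a_iy_i^2$ on $V=\bK^4$. If $\pi\in P_2$ is general and $q(e)=\pi$, then $(V,q,e)$ is admissible. Furthermore, $\sigma(e)$ is a non constant rational function of $\pi$.
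\end{Lemma}
\begin{proof}
Since the $a_i$ are independent, $q$ has no non trivial zero. Let $\varphi_0,\dots,\varphi_3$ be the dual basis, and consider the linear forms $\alpha_i(\pi)=\varphi_i(\pi)$ and $\beta_i(\pi)=\varphi_i(s\pi)$ on $P_2$. We need three facts.
\begin{itemize}
\item[(a)] The forms $\alpha_i,\beta_i$ are independent. Otherwise $\varphi_i$ would vanish on $lP_2$ for some non zero $l\in P_1$, and the other three cubics would vanish at the root of $l$.
\item[(b)] The rational functions $c_i=\beta_i/\alpha_i$ are distinct. Indeed by (a) an equality $c_i=c_j$ would make $(\alpha_i,\beta_i)$ proportional to $(\alpha_j,\beta_j)$, hence $\varphi_i$ proportional to $\varphi_j$.
\item[(c)] For $j\neq 0$ the form $\alpha_0$ is not proportional to $\alpha_j$. Otherwise a non trivial combination of $\varphi_0,\varphi_j$ would have kernel $P_2$. The two remaining cubics would vanish at $\infty$, but one of them is $a_2$ or $a_3$.
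\end{itemize}

Let $\pi$ be general. The coordinates of $e$ satisfy $e_i^2=\alpha_i\neq 0$, and we set $y_i=e_iz_i$. Then $q(y)=\pi(\mu_0+\mu_1s)$ if and only if
\begin{equation}\label{sq}
z_i^2=\mu_0+\mu_1c_i\quad\text{for } i=0,\dots,3.
\end{equation}
Write
$$f(X)=\prod_{i=0}^3(X-c_i)=X^4-f_1X^3+f_2X^2-f_3X+f_4$$
and $w_i=1/f'(c_i)$. By Lagrange interpolation $\sum_iw_ic_i^j$ is zero for $j=0,1,2$ and one for $j=3$. Hence
$$C_e=\Big\{\sum w_iz_i^2=\sum w_ic_iz_i^2=0\Big\},$$
and this is a smooth curve by (b). Near $e=[1:1:1:1]$ it is parametrized by $z_i=\sqrt{1+\lambda c_i}$. So the plane $\{\sum w_iz_i=0\}$ meets it at $e$ with multiplicity exactly three.

Set $g(X)=X^2-\frac12f_1X+\kappa$, with $\kappa=\frac12f_2-\frac18f_1^2$. Then $g^2-f=\mu_0+\mu_1X$, where
$$\mu_0=\kappa^2-f_4,\qquad \mu_1=f_3-f_1\kappa.$$
The vector with coordinates $z_i=g(c_i)$ satisfies (\ref{sq}) and lies on the above plane. It is not a multiple of $(1,1,1,1)$, since $g$ cannot take the same value at four points. So it represents $\tau(e)$, and $\sigma(e)$ is the root of $\mu_0+\mu_1s$.

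By (a) and (c), along $\{\alpha_0=0\}$ the function $c_0$ has a simple pole while $c_1,c_2,c_3$ are regular. Thus $f_1$ has a simple pole there, and $f_2,f_3,f_4$ have at most simple poles. Consequently $\kappa$, $\mu_1$ and $\mu_0$ have poles of order two, three and four respectively. So $\sigma(e)=-\mu_0/\mu_1$ has a simple pole, and it is not constant.
\end{proof}

\begin{Proposition}\label{large}
Suppose that $q$ has a reduced pointed model with either $\delta=12$ and $N$ odd, or $\delta=10$ and $N$ even. Then $q$ has a rational multisection.
\end{Proposition}
\begin{proof}
Apply Lemma \ref{fact} to the divisor of $\det M$, regarded as a binary form of degree twelve; it has a double point at $\infty$ when $\delta=10$. We take the $a_i$ monic, and for $\delta=10$ we number them so that $a_0,a_1$ have degree two. They satisfy the hypotheses of Lemma \ref{diag}. Let $M'$ be the lattice over $\bK[s]$ with orthogonal basis $\epsilon_0,\dots,\epsilon_3$ and $q(\epsilon_i)=a_i$. Since the $a_i$ are squarefree, $M'^\vee/M'\cong(M^\vee/M)\otimes\bK$. Angle brackets will denote spans over the local ring of $\PP^1_{\bK}$ at $\infty$.

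In each case we construct a variety $\cT$, rational over $K$, parametrizing triples $(V,q,e)$. Here $V$ is spanned by a basis of the $A$-module $M$, with $q(V)\subset P_3$ and $q(e)\in P_2$.

\emph{The case $\delta=12$.} We may take $N=3$, so that the bundles of the models have degree zero. The lattice $L'=\langle\epsilon_0,\dots,\epsilon_3\rangle$ is self-dual for $b_3$. By Proposition \ref{all} the model $(M',L')$ is a $\bK$-point of some $\cN_j$. It lies in the open subset of $\cN_j$ where the bundle is trivial. On this open subset the spaces $V=M\cap L_j\cong L_j/tL_j$ form a vector bundle. The condition $q(e)\in P_2$ says that $e$ is isotropic in $L_j/tL_j$. We let $\cT$ be the variety of all these pairs $(V,e)$, taken together with the chain of lattices. It is open in $\cN_{j+1}$, hence rational. Over the diagonal model $q(e)$ takes every value in $P_2$, because the $a_i$ span $P_3$.

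\emph{The case $\delta=10$.} We may take $N=4$, so that the bundles of the models have degree three. A point of $\cN_{j+1}$ gives a lattice $L_j$ and an isotropic line in $L_j/tL_j$. Let $\widetilde L\subset L_j$ be the inverse image of this line. Then $b_4(\widetilde L,\widetilde L)\subset tR$, and the bundle of $(M,\widetilde L)$ has degree zero. On the open subset of $\cN_{j+1}$ where this bundle is trivial, set
$$V=M\cap\widetilde L\cong\widetilde L/t\widetilde L,\qquad V_0=M\cap tL_j.$$
Then $V_0$ is a hyperplane of $V$, and we have $q(V)\subset P_3$ and $q(V_0)\subset P_2$. We let $\cT$ be the projective bundle with fibers $\PP(V_0)$.

To choose $j$, set $x_\pm=\epsilon_2\pm\sqrt{-1}\,\epsilon_3$. We have $q(x_\pm)=a_2-a_3\in P_2$ and $b(x_+,x_-)=a_2+a_3$. Hence
$$L'=\langle t^{-1}\epsilon_0,\ t^{-1}\epsilon_1,\ x_+,\ t^{-1}x_-\rangle$$
is self-dual for $b_4$, and the class of $x_+$ is isotropic. By Proposition \ref{all} these data give a $\bK$-point of some $\cN_{j+1}$. At this point $\widetilde L=\langle\epsilon_0,\dots,\epsilon_3\rangle$. So the bundle is trivial, and $\cT$ is non empty and rational. Here $V$ is spanned by the $\epsilon_i$, and $V_0$ by the orthogonal vectors $\epsilon_0,\epsilon_1,x_-$. Since $a_0,a_1,a_2-a_3$ is a basis of $P_2$, again $q(e)$ takes every value in $P_2$.

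\emph{Conclusion.} In both cases Lemma \ref{diag} shows that the admissible locus of $\cT$ is non empty, and that $\sigma$ is not constant on it. The morphisms $\tau$ and $\sigma$ are defined over $K$. So $s\mapsto\sigma$ embeds $K(s)$ in the purely transcendental extension $K(\cT)$ of $K$. At the generic point, $\tau$ is represented by a vector of $M\otimes_KK(\cT)$. This vector vanishes for no value of $s$, since $V$ is spanned by a basis of $M$. Its value at $s=\sigma$ is isotropic by the definition of $\sigma$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $\cQ\rightarrow\PP^m$ be a quadric surface bundle with either $\delta\leq 10$, or $\delta=12$ and $N$ odd. If a smooth fiber has a point then $\cQ$ is unirational.
\end{thm}
\begin{proof}
Let $x\in\PP^m(k)$ be the image of the point, and let $K$ be the function field of the $\PP^{m-1}$ of lines through $x$. Identify the generic line through $x$ with $\PP^1_K$, putting $x$ at $\infty$. Then $K(s)=k(\PP^m)$. The restriction of $(\cE,q)$ to this line is a pointed model of the generic fiber of $\cQ$, with the same $\delta$ and $N$.

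By Lemma \ref{red}, after scaling $q$ we may assume that the model is reduced. The hypothesis is preserved, because each step lowers the even number $\delta$. By Propositions \ref{small} and \ref{large} the form $q$ has a rational multisection. Since $K$ is purely transcendental over $k$, Proposition \ref{Enr} applies.
\end{proof}

This is the implication from (iii) to (i) in Theorem \ref{A}. The implications from (i) to (ii) and from (ii) to (iii) are immediate, as $k$ is infinite.

\begin{proof}[Proof of Theorem \ref{B}]
The blow-up of $\PP^{n+1}$ along $\Lambda$ is the bundle of lines of $\cE=\cO(-1)\oplus\cO^3$ over $\PP^{n-2}$. Removing twice the exceptional divisor from the pull-back of $X_4$ we get the zero locus of a quadratic form $\cE\rightarrow\cO(2)$, whose fibers are the residual quadrics. One of these is smooth and has a point. So $X_4$ is birational to a quadric surface bundle with $\delta=8+2=10$, and Theorem \ref{main} applies.

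Now let $X_4$ be general among the quartics which are double along an $h$-plane $\Lambda'$ and pass through a point $p\notin\Lambda'$. The residual quadric in $\langle\Lambda',p\rangle$ is smooth and contains $p$. For a general plane $\Lambda\subset\Lambda'$ its section by $\langle\Lambda,p\rangle$ is a smooth quadric surface through $p$, and we are in the previous situation.
\end{proof}

\section{Divisors of bidegree $(3,2)$ and Quintics}\label{sec3}

In this section plane cubics take the place of elliptic quartics. If $x$ is a point of a smooth plane cubic, its \emph{tangential} is the third intersection of the cubic with the tangent line at $x$. Taking the tangential is an \'etale self-map of the cubic.

\begin{Lemma}\label{move}
Let $\{F=0\}$ be a smooth plane cubic, $x$ a point on it which is not a flex, and $x'$ its tangential. For every $v\in T_{x'}\PP^2$ there is a cubic form $F_1$, with $F_1(x)=0$, such that the tangential of $x$ on $\{F+\varepsilon F_1=0\}$ has velocity $v$ at $\varepsilon=0$.
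\end{Lemma}
\begin{proof}
Since $x\neq x'$, there is an infinitesimal projective transformation which fixes $x$ and moves $x'$ with velocity $v$. Apply it to the cubic.
\end{proof}

\begin{Proposition}\label{22}
A divisor $D=\{f(x,y)=0\}\subset\PP^2\times\PP^2$ of bidegree $(3,2)$, which has a point and is otherwise general, is unirational.
\end{Proposition}
\begin{proof}
Let $(\overline x,\overline y)$ be the point. Write $C_x$ for the conic $\{f(x,\cdot)=0\}$ and $\Gamma_y$ for the cubic $\{f(\cdot,y)=0\}$. We may assume that $C_{\overline x}$ is smooth, hence rational. For $y\in C_{\overline x}$ let $x'$ be the tangential of $\overline x$ on $\Gamma_y$. For $y'\in C_{x'}$ let $x''$ be the tangential of $x'$ on $\Gamma_{y'}$.

Let $S$ be the surface of the pairs $(y,y')$ for which $\Gamma_y$, $C_{x'}$ and $\Gamma_{y'}$ are smooth. If it is not empty, it is an open subset of a conic bundle over $C_{\overline x}$ with the section $y'=y$, and so it is rational. It maps to $D$ by $(y,y')\mapsto(x'',y')$. By Proposition \ref{Enr} it suffices to show that $x'':S\rightarrow\PP^2$ has rank two somewhere. The surfaces $S$ form a smooth family, so this is an open condition on $f$. It is also invariant under projective transformations of the second factor, so we may disregard $\overline y$. Thus one example over $\overline k$ is enough.

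Take a smooth cubic $F$ on which $\overline x$ is not a flex, and let $x'$ be the tangential of $\overline x$. Take a smooth cubic $G$ through $x'$ on which $x'$ is not a flex, and let $x''$ be the tangential of $x'$. By Lemma \ref{move} there is a cubic $F_1$, vanishing at $\overline x$, which moves $x'$ with non zero velocity tangent to $G$. Likewise there is a cubic $G_1$, vanishing at $x'$, which moves $x''$ transversally to $G$. Let $B$ be a cubic vanishing neither at $\overline x$ nor at $x'$, and set
$$f=y_0^2F+y_0y_2F_1+y_1^2G+y_1y_2G_1+(y_0y_1+y_2^2)B.$$
The conics $C_{\overline x}$ and $C_{x'}$ are smooth, and $([1:0:0],[0:1:0])\in S$. The first order deformations
$$([1:0:\varepsilon],[0:1:0])\quad\text{and}\quad([1:0:0],[0:1:\varepsilon])$$
are tangent to $S$. Along the first one $x'$ moves on the fixed cubic $G$ with non zero velocity, and hence so does $x''$. Along the second one $x''$ moves transversally to $G$. So the rank is two.
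\end{proof}

\begin{thm}\label{div}
Let $a,b\geq 1$ with $a+b\geq 4$. A divisor $D\subset\PP^a\times\PP^b$ of bidegree $(3,2)$, which has a point $(\overline x,\overline y)$ and is otherwise general, is unirational.
\end{thm}
\begin{proof}
The case $a=b=2$ is Proposition \ref{22}.

If $b\geq 3$, take a $3$-plane $\Pi\subset\PP^b$ through $\overline y$. Then $D\cap(\PP^a\times\Pi)\rightarrow\PP^a$ is a quadric surface bundle with $\cE=\cO^4$, $N=3$ and $\delta=12$. Its fiber over $\overline x$ is smooth and has a point. So it is unirational by Theorem \ref{main}, and then so is $D$ by Proposition \ref{Enr}.

If $a\geq 3$, take a line in $\PP^b$ through $\overline y$, with a coordinate $s$ vanishing at $\overline y$. The part $D'$ of $D$ over this line has equation $F_0+sF_1+s^2F_2=0$, with cubic forms $F_i$. The smooth cubic $Z=\{F_0=0\}$ contains $\overline x$, so it is unirational by \cite{Kol02}. It maps to $D'$ by $s=-F_1/F_2$, and this function is not constant on $Z$. Proposition \ref{Enr}, applied to the fibration in cubics $D'\rightarrow\PP^1$, shows that $D'$ is unirational. If $b=1$ then $D=D'$. Otherwise $D'$ dominates $\PP^a$, and we apply Proposition \ref{Enr} to $D\rightarrow\PP^a$.
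\end{proof}

We conclude with the application to quintics.

\begin{thm}\label{quint}
Let $X_5\subset\PP^{n+1}$, with $n\geq 4$, be a quintic having multiplicity $\mu\in\{2,3\}$ along an $h$-plane $\Lambda$, with $1\leq h\leq n-1$. Let $\widetilde X_5$ be its blow-up along $\Lambda$, and $E\subset\widetilde X_5$ the exceptional divisor. Assume that $E$ has a point and that $X_5$ is otherwise general. If $(\mu,h)\neq(2,1)$ then $X_5$ is unirational. If $(\mu,h)=(2,1)$ then $X_5(k)$ is Zariski dense in $X_5$.
\end{thm}
\begin{proof}
The projection from $\Lambda$ gives a fibration $\widetilde X_5\rightarrow\PP^{n-h}$, whose generic fiber is a smooth hypersurface of degree $5-\mu$ and dimension $h$. The divisor $E\subset\PP^{n-h}\times\PP^h$ has bidegree $(\mu,5-\mu)$ and dominates $\PP^{n-h}$. It is unirational by Theorem \ref{div}. If $(\mu,h)\neq(2,1)$ we conclude by Proposition \ref{Enr}.

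Let $(\mu,h)=(2,1)$, so that the fibers are plane cubics. Taking tangentials defines a rational self-map $\theta$ of $\widetilde X_5$, and the divisors $\theta^j(E)$ are unirational. It is enough to show that infinitely many of them are distinct.

Let $E^\circ\subset E$ be the open subset lying in smooth fibers. For $x\in E^\circ$ let $\eta(x)$ be the class of $3x-H$ in the Jacobian of the fiber through $x$, where $H$ is a line section. The corresponding class for $\theta^j(x)$ is $(-2)^j\eta(x)$. So if there were only finitely many divisors $\theta^j(E)$, the section $\eta$ would be torsion. In characteristic zero a torsion section of an elliptic scheme over a connected base vanishes either everywhere or nowhere. Thus it suffices to show that, over $\overline k$, some but not all points of $E^\circ$ are flexes of their fibers.

There is a quintic with this property. Indeed, fix a smooth $E$, and two points of $\PP^{n-1}$ over which $E$ consists of three distinct points. The two cubics through these triples can be prescribed independently. We take both smooth, with a flex in the first triple and a point which is not a flex in the second. Now the pairs $(X_5,x)$ with $E$ smooth and $x\in E^\circ$ form a smooth family with irreducible fibers, in which $\{\eta=0\}$ is locally defined by one equation. This locus meets the fiber over our example without containing it, so it dominates the space of quintics. Hence the property holds on a dense open subset. It is invariant under the projective transformations preserving $\Lambda$, and these act transitively on $\PP^{n-1}\times\PP^1$. So it also holds for the general quintic whose exceptional divisor passes through a given point.
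\end{proof}

\end{document}
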